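\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\FF}{\mathbb F}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\conf}{\mathsf{conf}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\assump}{$\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$}

\title{Blocking Sets Decide Polynomial Kernels for Vertex Cover\\ on Hereditary Classes of Bounded Comparability-Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

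\begin{document}
\maketitle

\begin{abstract}
We consider \VC{} parameterized by the size of a vertex set $X$ whose deletion leaves a graph in a fixed class $\F$. For minor-closed $\F$, Bougeret, Jansen, and Sau proved that a polynomial kernel exists exactly when the minimal blocking sets of $\F$ have bounded size, and they asked about hereditary classes. We prove that this criterion decides the existence of a randomized polynomial kernel for every hereditary, union-closed class of comparability graphs. More generally, it does so for every hereditary, union-closed class of bounded \emph{comparability-depth}, a new parameter that never exceeds bridge-depth. As far as we know, the kernel covers all hereditary classes for which one was known, and it also applies to dense classes of unbounded clique-width beyond the reach of earlier results. For comparability graphs whose minimal blocking sets have size at most $\beta$, we compress to $O(|X|^{\beta+3})$ bits, while the exponent cannot drop below the size of the largest minimal blocking set. The proof does not decompose comparability graphs. It shows instead that small blocking sets force small exponents in the Smith normal form of a matrix of power series, so that a constant number of terms of the series determine its rank.
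\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
A \emph{polynomial kernel} for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one of size polynomial in the parameter. For \VC, much of the work on kernels concerns the following family of parameterizations. Fix a graph class $\F$. An instance of \VC/$\F$ consists of a graph $G$, an integer $k$, and a \emph{modulator} $X\subseteq V(G)$ with $G-X\in\F$. The question is whether $G$ has a vertex cover of size at most $k$, and the parameter is $|X|$. Polynomial kernels are known when $\F$ consists of forests~\cite{JB}, pseudoforests~\cite{FS}, graphs of bounded tree-depth~\cite{BS}, or bipartite graphs~\cite{KW20}, and for several extensions of these classes~\cite{HK,HKP}.

All of these classes share one property. A set $Y\subseteq V(G)$ is \emph{blocking} if it meets every maximum independent set of $G$, and in each class above the inclusion-minimal blocking sets have bounded size. Hols, Kratsch, and Pieterse~\cite{HKP} proved that this property is necessary for a polynomial kernel whenever $\F$ is closed under disjoint union, assuming \assump. They also proved that it is not sufficient for arbitrary classes. Bougeret, Jansen, and Sau~\cite{BJS} showed that it is sufficient for minor-closed classes. Their proof first converts the bound on blocking sets into a decomposition, namely one of bounded \emph{bridge-depth}, and then kernelizes along that decomposition.

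A minor-closed class with bounded blocking sets has bounded treewidth, so even the bipartite graphs lie outside this theorem. Bougeret et al.\ asked for a characterization that extends to hereditary classes, and singled out bipartite graphs as the first difficulty. For dense hereditary classes no counterpart of their decomposition is known. This leads to the following question.

\begin{quote}
Can a bound on blocking sets be turned into a polynomial kernel directly, without a structure theorem for the class?
\end{quote}

\noindent We show that it can for comparability graphs, and for all graphs assembled from them in a bounded number of rounds.

\paragraph{Our results.}
A \emph{comparability graph} is obtained from a partial order by joining all comparable pairs. Bipartite graphs, cographs, permutation graphs, and complements of interval graphs are examples. Call $T\subseteq V(G)$ a \emph{core} if it induces a comparability graph and every component of $G-T$ has at most one neighbor in $T$. The \emph{comparability-depth} $\cd(G)$ is the least number of successive core deletions that empty $G$. Nonempty comparability graphs have depth one, and $\cd(G)$ is at most the bridge-depth of $G$.

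\begin{theorem}\label{thm:main}
Let $\F$ be a hereditary class of bounded comparability-depth that is closed under disjoint union, and assume \assump. Then \VC/$\F$ has a randomized polynomial kernel if and only if the minimal blocking sets of graphs in $\F$ have bounded size.
\end{theorem}

The kernel needs neither closure under disjoint union nor the complexity assumption, and it never turns a yes-instance into a no-instance. It applies to classes of bounded bridge-depth~\cite{BJS} and to classes of bounded elimination distance to bipartite graphs~\cite{HKP}. To our knowledge, these include every hereditary class for which a polynomial kernel was known.

The theorem is new already at depth one, where both outcomes occur. The triangle-paths used for the lower bound in~\cite{BJS} are comparability graphs. On the positive side, Example~\ref{ex:subst} gives a class of comparability graphs with bounded blocking sets, unbounded clique-width, and unbounded elimination distance to bipartite graphs. At depth one we also determine the best exponent up to an additive constant.

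\begin{theorem}\label{thm:exponent}
Let $\F$ be a hereditary class of comparability graphs whose largest minimal blocking set has size $\beta\ge2$. Then \VC/$\F$ has a randomized compression to $O(|X|^{\beta+3})$ bits. If $\F$ is closed under disjoint union and \assump, then it has no randomized compression to $O(|X|^{\beta-\varepsilon})$ bits for any $\varepsilon>0$.
\end{theorem}

The lower bounds in both theorems follow from~\cite{HKP,DM}; our contribution is the upper bounds. We do not settle the question for all hereditary classes. The remaining case is discussed in Section~\ref{sec:conclusion}.

\paragraph{Techniques.}
Let $R=G-X$, and let $\alpha$ denote the independence number. Putting $S\subseteq X$ into an independent set lowers $\alpha(R)$ by the \emph{conflict} $\alpha(R)-\alpha(R-N(S))$. Conflicts of $|X|$ or more never pay off. So it suffices to find a short description of the conflict function capped at $|X|$.

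If $R$ is a comparability graph, Dilworth's theorem expresses the conflict as the gain in rank of a generic matrix when the diagonal entries indexed by $N(S)$ are switched on. In flow terms, deleting a vertex of a bipartite graph creates a source or a sink, and this is the setting of the cut-covering lemma~\cite{KW20}. Deleting an element from the middle of a partial order instead creates an arc inside the network. The number of such arcs is not bounded in terms of $|X|$, and one augmenting path may use many of them.

We multiply every switched entry by a formal variable $\tau$. The least power of $\tau$ in a minor of a given size then counts the deletions needed to reach the corresponding conflict. If all induced subgraphs have minimal blocking sets of size at most $d$, each further unit of conflict costs at most $d$ further deletions. Hence all exponents in the Smith normal form are at most $d$, and the rank can be read off modulo $\tau^{d+1}$. A Schur complement and a random projection shrink the matrix to $|X|$ rows and columns. After truncation, its entries are polynomials of degree at most $d$ in the indicator vector of $S$. We store their coefficients.

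For larger depth, each graph hanging from a core affects the core by removing its root or by making its root available. For all but polynomially many of them, this happens exactly when $S$ contains a set from a known list of small sets. The matrix can absorb such conditions, and the other graphs are handled recursively.

\paragraph{Related work.}
Compression by random matrices is due to Kratsch and Wahlstr\"om~\cite{KW14}. Wahlstr\"om~\cite{Wah} compressed an instance by eliminating all but a few rows and columns of a symbolic matrix, and rank reduction by a random projection appears in the work of Marx~\cite{Marx}. The matching formulation of Dilworth's theorem is Fulkerson's~\cite{Ful}. Generic matrices supported on a partial order were studied by Gansner and Saks; see~\cite[Section 6]{BF}. The link between the orders of minors and weighted matchings is classical~\cite{Mur}. What we add is that blocking sets bound these orders, and that truncation then yields a compression.

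Conflicts and their small witnesses come from Jansen and Bodlaender~\cite{JB}. Our marking step follows the reductions of the number of components in~\cite{BS,HKP}, and the two kinds of roots in Section~\ref{sec:kernel} are the types $A$ and $B$ of~\cite{BJS}. Recent work on blocking sets and kernelization dichotomies treats other deletion problems~\cite{BBS,GGH,GS}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:depth} develops comparability-depth. Section~\ref{sec:order} relates blocking sets to the orders of minors. Section~\ref{sec:sketch} derives a compression from this relation. Section~\ref{sec:kernel} extends it to bounded depth and proves both theorems. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple. We write $N(S)$ for the open neighborhood of a set $S$ and $N[u]$ for the closed neighborhood of a vertex $u$. The graph $H-Y$ is obtained by deleting $Y\cap V(H)$ from $H$. A class is \emph{hereditary} if it is closed under induced subgraphs, including the graph with no vertices.

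Thus $Y\subseteq V(H)$ is blocking in $H$ if and only if $\alpha(H-Y)<\alpha(H)$. Let $\beta(H)$ be the largest size of a minimal blocking set in any \emph{induced subgraph} of $H$. A hereditary class has minimal blocking sets of size at most $d$ precisely when $\beta(H)\le d$ for all its members.

In polynomial time one can recognize a comparability graph, find a partial order that defines it, and compute its independence number~\cite{Gol}. By Dilworth's theorem, a partial order can be partitioned into as many chains as the size of its largest antichain.

\paragraph{Conflicts and sketches.}
Given $G$ and $X\subseteq V(G)$, an induced subgraph $H$ of $G-X$, and $S\subseteq X$, put
\[
\conf_H(S)=\alpha(H)-\alpha(H-N(S)).
\]
This function is monotone in $S$.

\begin{observation}\label{obs:chunk}
If $\beta(H)\le d$ and $\conf_H(S)>0$, then $\conf_H(C)>0$ for some $C\subseteq S$ with $|C|\le d$.
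\end{observation}
\begin{proof}
The set $N(S)\cap V(H)$ contains a blocking set with at most $d$ vertices. Choose a neighbor in $S$ for each of them.
\end{proof}

A \emph{$K$-sketch} of $H$ is a Boolean circuit computing a function $g\colon 2^X\to\{0,\dots,K\}$ such that $g(S)\le\conf_H(S)$ for all $S$. It is \emph{accurate} if $g(S)=\min\{K,\conf_H(S)\}$ for all $S$.

\paragraph{Matrices.}
The \emph{order} of a power series in $\tau$ is the least exponent with a nonzero coefficient; the order of $0$ is infinite. For a matrix $M$ of power series over a field, $\ord_j(M)$ denotes the least order of a $j\times j$ minor, with $\ord_0(M)=0$. Invertible row and column operations over the power series ring bring $M$ to its \emph{Smith normal form}. This is a diagonal matrix with nonzero entries $\tau^{e_1},\dots,\tau^{e_\rho}$, where $\rho=\rank M$ and
\begin{equation}\label{eq:smith}
e_1\le\dots\le e_\rho,\qquad e_j=\ord_j(M)-\ord_{j-1}(M).
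\end{equation}
We call the $e_j$ the \emph{exponents} of $M$; see~\cite{Mur}. By the Schwartz--Zippel lemma~\cite{Sch}, a nonzero polynomial of degree $D$ over a finite field $\FF$ vanishes at a uniformly random point with probability at most $D/|\FF|$.

\paragraph{Parameterized complexity.}
A \emph{randomized compression} is a randomized polynomial-time algorithm that maps instances of a parameterized problem to instances of a fixed language. We require that it map every yes-instance to a yes-instance, and every no-instance to a no-instance with probability at least $1/2$. It is a \emph{randomized polynomial kernel} if the target is the problem itself and the output size is polynomial in the parameter.

\section{An introduction to comparability-depth}\label{sec:depth}

\begin{definition}
A \emph{core} of $G$ is a set $T\subseteq V(G)$ such that $G[T]$ is a comparability graph and each component of $G-T$ has at most one neighbor in $T$. The graph with no vertices has \emph{comparability-depth} $0$. For any other graph,
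\[
\cd(G)=1+\min\{\cd(G-T): T\text{ is a nonempty core of }G\}.
\]
\end{definition}

A single vertex is always a core. So graphs of elimination distance at most $c$ to comparability graphs have depth at most $c+1$, by the second item below.

\begin{proposition}\label{prop:basic}
For every graph $G$ the following hold.
\begin{enumerate}
\item If $G'$ is an induced subgraph of $G$, then $\cd(G')\le\cd(G)$.
\item $\cd(G)$ is the maximum depth of a component of $G$.
\item $\cd(G)\le\bd(G)$, where $\bd$ denotes bridge-depth.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $|V(G)|$. For the first item, let $T$ be a core attaining $\cd(G)$. Then $T'=T\cap V(G')$ is a core of $G'$, and $G'-T'$ is an induced subgraph of $G-T$. This gives the claim whether or not $T'$ is empty. The second item follows from the first and from the fact that a union of cores of distinct components is a core.

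For the third item we may assume that $G$ is connected. By~\cite[Proposition 3.2]{BJS}, there is a tree in $G$ whose edges are all bridges and whose vertex set $T$ satisfies $\bd(G-T)=\bd(G)-1$. No bridge lies on a cycle. Hence this tree is induced, and no component of $G-T$ has two neighbors in $T$. So $T$ is a core.
\end{proof}

\begin{proposition}\label{prop:findcore}
For fixed $c\ge1$, one can decide in polynomial time whether $\cd(G)\le c$. If so, one can find in polynomial time a core $T$ that meets every component of $G$ and satisfies $\cd(G-T)\le c-1$.
\end{proposition}
\begin{proof}
We use induction on $c$, and we may assume that $G$ is connected and nonempty. Fix a vertex $r$. A \emph{branch} is a component $D$ of $G-v$, for some vertex $v$, such that $r\notin D$ and $\cd(D)\le c-1$. All branches can be listed in polynomial time. Let $T_r$ be the set of vertices in no branch, so that $r\in T_r$.

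Let $D$ and $D'$ be distinct maximal branches, with $N(D)=\{v\}$ and $N(D')=\{v'\}$. Suppose they intersect or are adjacent. If $v\notin D'$, then $D'$ meets $D$, and connectivity of $D'$ gives $D'\subseteq D$, a contradiction. So $v\in D'$, and symmetrically $v'\in D$. Then $D\cup D'$ has no outside neighbor, which is impossible because $G$ is connected and $r\notin D\cup D'$.

Thus the components of $G-T_r$ are the maximal branches. If $G[T_r]$ is a comparability graph, then $T_r$ is a core with $\cd(G-T_r)\le c-1$. Conversely, let $T$ be a core with $\cd(G-T)\le c-1$, and let $r\in T$. Every component of $G-T$ is a branch. Hence $T_r\subseteq T$, and $G[T_r]$ is a comparability graph. It therefore suffices to try every $r$.
\end{proof}

Let $T$ be a core that meets every component of $G$. For $u\in T$, the \emph{pending graph} $H_u$ is induced by its \emph{root} $u$ and the components of $G-T$ adjacent to $u$. The pending graphs partition $V(G)$, and every edge between two of them joins their roots.

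\begin{lemma}\label{lem:alpha}
For $Y\subseteq V(G)$, let $U(Y)=\{u\in T:\alpha(H_u-Y)>\alpha(H_u-u-Y)\}$. Then
\[
\alpha(G-Y)=\sum_{u\in T}\alpha(H_u-u-Y)+\alpha(G[U(Y)]).
\]
\end{lemma}
\begin{proof}
An independent set $J$ of $G-Y$ has at most $\alpha(H_u-u-Y)+1$ vertices in $H_u$, and equality requires $u\in J\cap U(Y)$. This proves one inequality. For the other, take a maximum independent set $J$ of $G[U(Y)]$. Combine maximum independent sets of $H_u-Y$ for $u\in J$ with maximum independent sets of $H_u-u-Y$ for $u\in T\setminus J$.
\end{proof}

We have $\alpha(H_u)=\max\{\alpha(H_u-u),\,1+\alpha(H_u-N[u])\}$, and both graphs on the right are induced subgraphs of $G-T$. By Proposition~\ref{prop:findcore}, Lemma~\ref{lem:alpha}, and induction on $c$, the independence number can therefore be computed in polynomial time on graphs of depth at most $c$.

\begin{example}\label{ex:subst}
Take a bipartite graph $H$. Replace each vertex $v$ by a nonempty bipartite graph $G_v$, and join $G_u$ completely to $G_v$ whenever $uv\in E(H)$. The resulting graphs form a hereditary class that is closed under disjoint union. They are comparability graphs: orient $H$ and each $G_v$ from one side to the other. The class contains all bipartite graphs and all graphs $K_{n,n,n,n}$. So it has unbounded clique-width and unbounded elimination distance to bipartite graphs.

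Its minimal blocking sets have size at most four. Indeed, let $Y$ be blocking, and call $v$ \emph{hit} if $Y\cap V(G_v)$ is blocking in $G_v$. Replace each $G_v$ by $\alpha(G_v)$ nonadjacent copies of $v$. In the resulting bipartite graph, the copies of the hit vertices form a blocking set. Minimal blocking sets of bipartite graphs have size at most two~\cite[Lemma 5.2]{BJS}. So at most two hit vertices are needed, and each of them needs at most two vertices of $Y$.
\end{example}

\section{Bounded blocking sets imply minors of low order}\label{sec:order}

For the recursion in Section~\ref{sec:kernel}, we need to allow vertices of a comparability graph to appear as well as disappear.

\begin{definition}
A \emph{switching system} consists of a comparability graph $P$, a partition $V(P)=A\cup B$, a finite set $\Omega$ of \emph{variables}, and a family $\D_v$ of subsets of $\Omega$ for each $v\in V(P)$. Its \emph{width} is the largest size of a set in these families. For $I\subseteq\Omega$ and $Z\subseteq V(P)$, put
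\begin{align*}
Z(I)&=\{v\in V(P): D\subseteq I\text{ for some }D\in\D_v\},\\
h(Z)&=|Z\cap A|+\alpha(P[B])-\alpha(P[B\mathbin{\triangle}Z]).
\end{align*}
\end{definition}

Initially only $B$ is present. Switching a vertex of $B$ removes it, and switching a vertex of $A$ inserts it at a cost of one. Either operation changes the independence number by at most one, so
\begin{equation}\label{eq:lip}
h(\emptyset)=0\qquad\text{and}\qquad h(Z)\le h(Z\cup\{v\})\le h(Z)+1.
\end{equation}

Fix a partial order $<$ that defines $P$. For $W\subseteq U\subseteq V(P)$, let $\Gamma(U,W)$ be the bipartite graph with a \emph{row} and a \emph{column} for each element of $U$. Row $u$ is adjacent to column $v$ if $u<v$ or $u=v\in W$. Edges of the second kind are \emph{diagonal}.

\begin{lemma}\label{lem:matching}
A maximum matching of $\Gamma(U,W)$ has size $|U|-\alpha(P[U\setminus W])$.
\end{lemma}
\begin{proof}
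Let $J$ be a maximum antichain in $U\setminus W$. Partition $U\setminus W$ into $|J|$ chains. The consecutive pairs in these chains, together with the diagonal edges, form a matching of size $|U|-|J|$.

Let $J^+=\{u\in U:u\ge j\text{ for some }j\in J\}$. We claim that the rows in $U\setminus J^+$ and the columns in $J^+\setminus J$ cover all edges. Consider an edge from a row $u\in J^+$ to a column $v$. If $u<v$, then $v\in J^+$, and $v\notin J$ because $J$ is an antichain. If $u=v\in W$, then again $v\in J^+\setminus J$. This cover has size $|U|-|J|$, so no matching is larger.
\end{proof}

We now encode the whole system in one matrix over an arbitrary field $\FF$. Introduce indeterminates $y_{uv}$ for $u<v$, $z_{v,D}$ for $D\in\D_v$, and $\eta_i$ for $i\in\Omega$. Put
\[
p_v=\sum_{D\in\D_v}z_{v,D}\prod_{i\in D}\eta_i,
\qquad
q_v=\begin{cases}p_v&\text{if }v\in A,\\ 1&\text{if }v\in B.\end{cases}
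\]
Let $M$ be the matrix indexed by $V(P)\times V(P)$ with entries
\[
M_{uv}=\begin{cases}
q_u\,y_{uv}\,q_v&\text{if }u<v,\\
\tau p_v&\text{if }u=v\in B,\\
0&\text{otherwise.}
\end{cases}
\]
For $I\subseteq\Omega$, a subscript $I$ means that $\eta$ is replaced by the indicator vector of $I$. We regard $M_I$ as a matrix of power series in $\tau$ over the field $\FF(y,z)$. Let $r=|B|-\alpha(P[B])$.

The next lemma is where the bound on blocking sets enters.

\begin{lemma}\label{lem:order}
Let $\beta(P)\le d$, let $I\subseteq\Omega$, and write $Z=Z(I)$ and $\delta_j=\ord_{r+j}(M_I)$. Then $\rank M_I=r+h(Z)$, and
\[
\delta_j\le\delta_{j-1}+d\qquad\text{for }1\le j\le h(Z).
\]
\end{lemma}
\begin{proof}
After the substitution, $p_v$ is nonzero exactly when $v\in Z$. Let $Z_A=Z\cap A$, $Z_B=Z\cap B$, and $U=B\cup Z_A$. The nonzero entries of $M_I$ are then the edges of $\Gamma(U,Z_B)$.

Distinct perfect matchings of a square submatrix have distinct sets of non-diagonal edges. Their terms in the determinant therefore have distinct monomials in $y$ and cannot cancel. So a minor is nonzero if and only if its submatrix has a perfect matching. Its order is the least number of diagonal edges in such a matching.

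For $W\subseteq Z_B$, Lemma~\ref{lem:matching} shows that the matching number of $\Gamma(U,W)$ is
\[
|U|-\alpha(P[U\setminus W])=r+h(Z_A\cup W).
\]
Taking $W=Z_B$ gives the rank. It also follows that, for $0\le j\le h(Z)$,
\[
\delta_j=\min\{|W|:W\subseteq Z_B,\ h(Z_A\cup W)\ge j\}.
\]

Now let $1\le j\le h(Z)$, and let $W$ attain $\delta_{j-1}$. If $h(Z_A\cup W)\ge j$, then $\delta_j\le\delta_{j-1}$. Otherwise $h(Z_A\cup W)=j-1<h(Z)$. This says that $Z_B\setminus W$ is blocking in the induced subgraph $P[U\setminus W]$. It contains a blocking set $W'$ of that subgraph with $|W'|\le d$. Then $h(Z_A\cup W\cup W')\ge j$, and so $\delta_j\le|W|+d$.
\end{proof}

\section{Minors of low order imply small sketches}\label{sec:sketch}

We now show that the values of $h$ up to a threshold $K$ have a description whose length depends only logarithmically on the size of $P$.

\begin{theorem}\label{thm:switch}
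Fix $d,w\ge1$. There is a randomized algorithm with the following properties. Its input consists of integers $K,s\ge1$ and a switching system with $n\ge1$ vertices, $m$ variables, width at most $w$, and $\beta(P)\le d$. In time polynomial in $n+m+K+s$, it outputs a string of
\[
O\bigl(K^2(m+1)^{\Delta}(m+s+\log n)\bigr)
\]
bits, where $\Delta=wd$ if $A=\emptyset$ and $\Delta=w(d+2)$ otherwise. From this string and any $I\subseteq\Omega$, one can compute in polynomial time an integer $g(I)$ with
\[
0\le g(I)\le\min\{K,h(Z(I))\}.
\]
With probability at least $1-2^{-s}$, the upper bound is attained for all $I$ simultaneously.
\end{theorem}

\begin{proof}
Let $\FF$ be the smallest field of characteristic two with at least $6n2^{m+s}$ elements. It can be constructed in polynomial time~\cite{Sho}.

\medskip\noindent\textbf{Shrinking the matrix.}
Choose a maximum matching of $\Gamma(B,\emptyset)$. It has size $r$ by Lemma~\ref{lem:matching}. Let $V_1$ be its set of rows and $V_2$ its set of columns, and let $V_i^c=V(P)\setminus V_i$. Since $V_1,V_2\subseteq B$, we can write
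\[
M[V_1,V_2]=N_0+\tau N_1,
\]
where $N_0$ involves only $y$, and the entries of $N_1$ have degree at most $w$ in $\eta$. The polynomial $\det N_0$ is nonzero, and it equals $1$ if $r=0$. Hence $M[V_1,V_2]$ is invertible as a matrix of power series:
\begin{equation}\label{eq:inverse}
M[V_1,V_2]^{-1}=\sum_{i\ge0}(-\tau N_0^{-1}N_1)^iN_0^{-1}.
\end{equation}
Let $L$ and $L'$ be matrices of new indeterminates, of sizes $K\times(n-r)$ and $(n-r)\times K$. Define
\[
\Sigma=M[V_1^c,V_2^c]-M[V_1^c,V_2]\,M[V_1,V_2]^{-1}M[V_1,V_2^c],
\qquad C=L\Sigma L'.
\]
By~\eqref{eq:inverse}, the coefficient of $\tau^i$ in an entry of $\Sigma$ has degree at most $w(i+2)$ in $\eta$. Each power of $\tau$ comes with one factor $p_v$, and there are at most two further factors $q_v$, from the row and the column of the entry. If $A=\emptyset$, these further factors equal $1$ and the degree is at most $wi$. So the entries of $C$ modulo $\tau^{d+1}$ have degree at most $\Delta$ in $\eta$.

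\medskip\noindent\textbf{The stored string.}
Substitute independent uniform elements of $\FF$ for $y$, $z$, and the entries of $L$ and $L'$. A bar denotes the result of this substitution. If $\det\bar N_0=0$, output a string that stands for $g\equiv0$. Otherwise compute $\bar C$ modulo $\tau^{d+1}$ using~\eqref{eq:inverse}, and store its coefficients together with a description of $\FF$. There are at most $K^2(d+1)(m+1)^\Delta$ coefficients. This gives the stated bounds on length and time.

\medskip\noindent\textbf{Decoding.}
Let $e_1\le\dots\le e_\rho$ be the exponents of $\bar C_I$, and define
\[
g(I)=|\{j:e_j\le d\}|.
\]
Multiplication by $\bar C_I$ is an $\FF$-linear map on $(\FF[\tau]/(\tau^i))^K$. By the Smith normal form, its rank is $\rho_i=\sum_j\max\{0,i-e_j\}$. Thus $g(I)=\rho_{d+1}-\rho_d$. Both ranks can be computed from the stored string by Gaussian elimination.

\medskip\noindent\textbf{The upper bound on $g$.}
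Block elimination transforms $M_I$ into the direct sum of an $r\times r$ identity matrix and $\Sigma_I$, by operations that are invertible over the power series ring. Consequently
\begin{equation}\label{eq:schur}
\rank\Sigma_I=\rank M_I-r,\qquad \ord_j(\Sigma_I)=\ord_{r+j}(M_I).
\end{equation}
The same identities hold for the barred matrices when $\det\bar N_0\ne0$. Substitution cannot increase a rank. So Lemma~\ref{lem:order} gives
\[
g(I)\le\rank\bar C_I\le\min\{K,\rank\bar\Sigma_I\}\le\min\{K,h(Z(I))\}.
\]

\medskip\noindent\textbf{The probability of equality.}
Fix $I$ such that $j=\min\{K,h(Z(I))\}$ is positive, and use the numbers $\delta_i$ from Lemma~\ref{lem:order}. By the Cauchy--Binet formula, the leading $j\times j$ minor of $C_I$ is
\[
\theta=\sum_{V',V''}\det L[[j],V']\cdot\det\Sigma_I[V',V'']\cdot\det L'[V'',[j]],
\]
where $[j]=\{1,\dots,j\}$, and $V'\subseteq V_1^c$ and $V''\subseteq V_2^c$ range over sets of size $j$. For distinct pairs $(V',V'')$, the products of the two outer factors have no monomial in common. Hence $\theta$ has order $\ord_j(\Sigma_I)$, which equals $\delta_j$ by~\eqref{eq:schur}.

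Let $\pi=\det M_I[V_1,V_2]$. It has order zero, and
\[
\pi\cdot\det\Sigma_I[V',V'']=\pm\det M_I[V_1\cup V',V_2\cup V''].
\]
So $\pi\theta$ is a polynomial whose order in $\tau$ is $\delta_j$. Let $\Phi_I$ be its coefficient of $\tau^{\delta_j}$. The entries of $M_I$ have degree at most three in $y$ and $z$. Thus $\Phi_I$ is a nonzero polynomial of degree at most $3n+2j\le5n$ in the indeterminates that we substitute.

Suppose that $\det\bar N_0\ne0$ and $\bar\Phi_I\ne0$. Then $\ord_j(\bar C_I)\le\delta_j$. On the other hand, the Cauchy--Binet formula and~\eqref{eq:schur} give
\[
\ord_{j-1}(\bar C_I)\ge\ord_{j-1}(\bar\Sigma_I)=\ord_{r+j-1}(\bar M_I)\ge\delta_{j-1},
\]
since substitution cannot decrease an order. By~\eqref{eq:smith} and Lemma~\ref{lem:order},
\[
e_1\le\dots\le e_j\le\delta_j-\delta_{j-1}\le d.
\]
Hence $g(I)\ge j$. By the Schwartz--Zippel lemma, the probability that $\det N_0$ or some $\Phi_I$ vanishes is at most $(n+5n2^m)/|\FF|\le2^{-s}$.
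\end{proof}

\section{Kernelization for modulators to bounded comparability-depth}\label{sec:kernel}

We first express the conflict of a graph through the conflicts of its pending graphs and a switching system on its core. We then build a sketch by induction on the depth, and finally turn the sketch into a kernel. Throughout, $G$ and $X$ are given, and $R$ is an induced subgraph of $G-X$.

\subsection{Splitting the conflict along a core}\label{sec:split}

Let $T$ be a core that meets every component of $R$, with pending graphs $H_u$. Put
\[
P=R[T],\qquad B=\{u\in T:\alpha(H_u)>\alpha(H_u-u)\},\qquad A=T\setminus B,
\]
and let $h$ be the function that these define as in Section~\ref{sec:order}. Define
\[
(H_u',H_u'')=\begin{cases}(H_u,\ H_u-u)&\text{if }u\in A,\\ (H_u-u,\ H_u)&\text{if }u\in B.\end{cases}
\]

\begin{lemma}\label{lem:split}
Let $S\subseteq X$, and write $\lambda_u=\conf_{H_u'}(S)$, $\mu_u=\conf_{H_u''}(S)$, and $Z=\{u\in T:\mu_u>\lambda_u\}$. Then $\mu_u-\lambda_u\in\{0,1\}$ for all $u\in T$, and
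\[
\conf_R(S)=\sum_{u\in T}\lambda_u+h(Z).
\]
\end{lemma}
\begin{proof}
Let $Y=N(S)\cap V(R)$. The difference $\alpha(H_u-Y)-\alpha(H_u-u-Y)$ lies in $\{0,1\}$. It equals $\mu_u-\lambda_u$ for $u\in A$ and $1-(\mu_u-\lambda_u)$ for $u\in B$. This proves the first claim. In the notation of Lemma~\ref{lem:alpha}, it also shows that $U(\emptyset)=B$ and $U(Y)=B\mathbin{\triangle}Z$. Applying that lemma to $\emptyset$ and to $Y$ gives
\[
\conf_R(S)=\sum_{u\in A}\mu_u+\sum_{u\in B}\lambda_u+\alpha(P[B])-\alpha(P[B\mathbin{\triangle}Z]).
\]
Finally, $\sum_{u\in A}\mu_u=\sum_{u\in A}\lambda_u+|Z\cap A|$.
\end{proof}

The graph $H_u$ need not have smaller depth than $R$. The next lemma deals with its root.

\begin{lemma}\label{lem:root}
Suppose we are given $K$-sketches of $H_u-u$ and $H_u-N[u]$, and the independence numbers of these graphs. Then a $K$-sketch of $H_u$ can be built in polynomial time by adding a number of gates polynomial in $|X|+K$. It is accurate if both given sketches are.
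\end{lemma}
\begin{proof}
The numbers $b_0=\alpha(H_u)-\alpha(H_u-u)$ and $b_1=\alpha(H_u)-1-\alpha(H_u-N[u])$ are nonnegative. We have
\[
\conf_{H_u}(S)=\min\{b_0+\conf_{H_u-u}(S),\ b_1+\conf_{H_u-N[u]}(S)\},
\]
where the second term is omitted if $u\in N(S)$. Replace the two conflicts by the given sketches, and cap $b_0$, $b_1$, and the result at $K$.
\end{proof}

\subsection{Applying recursion}

\begin{theorem}\label{thm:sketch}
Fix $c\ge0$ and $d\ge1$. There is a randomized algorithm with the following properties. Its input consists of $G$, $X$, $R$, and integers $K\ge1$ and $s\ge2$, such that
\[
\cd(R)\le c,\qquad\beta(R)\le d,\qquad |X|,K\le s,\qquad |V(R)|\le2^s.
\]
In time polynomial in $|V(G)|+s$, it outputs a $K$-sketch of $R$ of size $s^{O(1)}$. The sketch is accurate with probability at least $1-2^{-s}$.
\end{theorem}

\begin{proof}
We use induction on $c$. If $R$ has no vertices, output the constant $0$. Otherwise use Proposition~\ref{prop:findcore} to find a core $T$ that meets every component of $R$ and satisfies $\cd(R-T)\le c-1$. We keep the notation of Section~\ref{sec:split}. All independence numbers needed below can be computed in polynomial time, as noted after Lemma~\ref{lem:alpha}.

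\medskip\noindent\textbf{Marking.}
For each $C\subseteq X$ with $|C|\le d$, mark $K$ roots $u$ with $\conf_{H_u'}(C)>0$. If there are fewer than $K$ such roots, mark all of them. The set $T^*$ of marked roots has size at most $t^*=s(s+1)^d$. Put $s'=s+2t^*+1$.

\medskip\noindent\textbf{Construction.}
For $u\in T^*$, the graphs $H_u-u$ and $H_u-N[u]$ are induced subgraphs of $R-T$, so they have depth at most $c-1$. Compute $K$-sketches of both by induction, with $s'$ in place of $s$. Together with Lemma~\ref{lem:root}, this gives $K$-sketches of $H_u'$ and $H_u''$.

Define a switching system on $P$, with the partition $(A,B)$ and the variables $\Omega=X\cup T^*$, by
\[
\D_u=\begin{cases}
\{\{u\}\}&\text{if }u\in T^*,\\
\{C\subseteq X:|C|\le d,\ \conf_{H_u''}(C)>0\}&\text{if }u\in T\setminus T^*.
\end{cases}
\]
It has width at most $d$ and at most $s'$ variables, and $\beta(P)\le d$. Apply Theorem~\ref{thm:switch} with $K$ and $s'$, and call the resulting function $g_P$.

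Given $S\subseteq X$, for $u\in T^*$ let $\tilde\lambda_u$ and $\tilde\mu_u$ be the values of the sketches of $H_u'$ and $H_u''$ at $S$. Our circuit computes
\[
I=S\cup\{u\in T^*:\tilde\mu_u>\tilde\lambda_u\},
\qquad
g(S)=\min\Bigl\{K,\ \sum_{u\in T^*}\tilde\lambda_u+g_P(I)\Bigr\}.
\]
The string for $g_P$ has length $s^{O(1)}$ and is decoded in polynomial time, so it yields a circuit of size $s^{O(1)}$. There are at most $2t^*$ recursive sketches, each of size $s^{O(1)}$. The bounds on size and time follow.

\medskip\noindent\textbf{The circuit is a sketch.}
Let $\lambda_u$, $\mu_u$, and $Z$ be as in Lemma~\ref{lem:split}. For unmarked $u$, set $\tilde\lambda_u=0$ and $\tilde\mu_u=\min\{1,\mu_u\}$. Then $\tilde\lambda_u\le\lambda_u$ and $\tilde\mu_u\le\mu_u$ for every $u\in T$. Let $\tilde Z=\{u\in T:\tilde\mu_u>\tilde\lambda_u\}$. By Observation~\ref{obs:chunk} and the definition of the families $\D_u$, we have $Z(I)=\tilde Z$.

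Every $u\in\tilde Z\setminus Z$ satisfies $\tilde\lambda_u<\tilde\mu_u\le\mu_u=\lambda_u$. With~\eqref{eq:lip} and Lemma~\ref{lem:split}, this gives
\[
g(S)\le\sum_{u\in T}\tilde\lambda_u+h(\tilde Z)
\le\Bigl(\sum_{u\in T}\lambda_u-|\tilde Z\setminus Z|\Bigr)+\bigl(h(Z)+|\tilde Z\setminus Z|\bigr)
=\conf_R(S).
\]

\medskip\noindent\textbf{Accuracy.}
With probability at least $1-(2t^*+1)2^{-s'}\ge1-2^{-s}$, all recursive sketches are accurate and $g_P$ attains the bound in Theorem~\ref{thm:switch} everywhere. Assume that this happens. It remains to show that $g(S)<K$ implies $g(S)=\conf_R(S)$.

For marked $u$ we then have $\tilde\lambda_u<K$, so $\tilde\lambda_u=\lambda_u$. It follows that $\mu_u\le\lambda_u+1\le K$, so $\tilde\mu_u=\mu_u$ as well.

Suppose that some unmarked root $u$ has $\lambda_u>0$. Observation~\ref{obs:chunk} gives $C\subseteq S$ with $|C|\le d$ and $\conf_{H_u'}(C)>0$. Since $u$ is unmarked, $K$ other roots were marked for $C$. Each of them contributes at least one to $\sum_{v\in T^*}\tilde\lambda_v$, which contradicts $g(S)<K$. Thus every unmarked $u$ has $\lambda_u=0$ and $\mu_u\le1$.

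We have shown that $\tilde\lambda_u=\lambda_u$ and $\tilde\mu_u=\mu_u$ for all $u\in T$. In particular, $\tilde Z=Z$. Since $g_P(I)<K$, we get $g_P(I)=h(Z)$. Lemma~\ref{lem:split} now gives $g(S)=\conf_R(S)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:exponent}}

\begin{proof}[Proof of the upper bounds]
Suppose all graphs in the hereditary class $\F$ have depth at most $c$ and minimal blocking sets of size at most $d$. Let $(G,k,X)$ be an instance, and put $R=G-X$ and $t=|X|$. Then $\beta(R)\le d$, and
\[
\alpha(G)=\alpha(R)+\max\{|S|-\conf_R(S):S\subseteq X\text{ is independent}\}.
\]
With $\ell=|V(G)|-k-\alpha(R)$, the question is therefore whether some independent $S\subseteq X$ satisfies $|S|-\conf_R(S)\ge\ell$.

The answer is yes if $\ell\le0$ and no if $\ell>t$. If $t\le1$ or $|V(R)|>2^t$, we can try all sets $S$ in polynomial time. In these cases we output a trivial instance.

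In the remaining case, apply Theorem~\ref{thm:sketch} with $K=s=t$ to obtain a sketch $g$. Output $G[X]$, $\ell$, and $g$, with the question whether some independent $S\subseteq X$ satisfies $|S|-g(S)\ge\ell$. Since $g\le\conf_R$, a yes-instance always yields a yes-instance. Conversely, suppose that $g$ is accurate and that $|S|-g(S)\ge\ell\ge1$. Then $g(S)<t$, so $g(S)=\conf_R(S)$, and the input is a yes-instance.

The output has size $t^{O(1)}$ and is an instance of a problem in $\mathsf{NP}$. A polynomial-time reduction turns it into an equivalent instance $(G',k')$ of \VC{} of size $t^{O(1)}$. Taking $V(G')$ as the modulator gives the kernel of Theorem~\ref{thm:main}.

For Theorem~\ref{thm:exponent}, we use Theorem~\ref{thm:switch} directly in place of Theorem~\ref{thm:sketch}. Take
\[
P=R,\qquad A=\emptyset,\qquad\Omega=X,\qquad\D_v=\{\{x\}:x\in N(v)\cap X\}.
\]
Then $h(Z(S))=\conf_R(S)$. With $d=\beta$, $w=1$, $K=s=m=t$, and $\log|V(R)|\le t$, the string has $O(t^{\beta+3})$ bits. We output it together with $G[X]$ and $\ell$, which take $O(t^2)$ further bits.
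\end{proof}

\begin{proof}[Proof of the lower bounds]
Let $\F$ be closed under disjoint union and contain a graph with a minimal blocking set of size $d\ge2$. The proof of~\cite[Theorem 1]{HKP} gives a polynomial-time reduction from vertex cover in $d$-uniform hypergraphs on $\nu$ vertices to instances of \VC/$\F$ with $|X|=\nu$. By~\cite[Theorem 2]{DM}, if \assump, the hypergraph problem has no oracle communication protocol of cost $O(\nu^{d-\varepsilon})$. This holds even if the polynomial-time player is co-nondeterministic.

A randomized compression in our sense gives such a protocol. The player guesses the random bits and sends the compressed instance to the oracle. All guesses accept a yes-instance, and some guess rejects a no-instance. Taking $d=\beta$ completes the proof of Theorem~\ref{thm:exponent}. If minimal blocking sets in $\F$ are unbounded, then $d$ can be arbitrarily large, which completes the proof of Theorem~\ref{thm:main}.
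\end{proof}

\section{Conclusion}\label{sec:conclusion}

Blocking sets determine whether \VC/$\F$ has a randomized polynomial kernel for all hereditary, union-closed classes of bounded comparability-depth. Inside a comparability graph, the bound on blocking sets is used only in Lemma~\ref{lem:order}, and no decomposition of the graph is needed.

The general question remains open. Does every hereditary class with bounded minimal blocking sets, on which \VC{} is solvable in polynomial time, admit a polynomial kernel? Our proof relies on a matrix in which deleting a vertex switches a single entry, so that the order of a minor counts deleted vertices. We know no such matrix for perfect graphs in general, and they are a natural next case.

Two narrower questions concern the kernel itself. Koana and Kumabe~\cite{KK} recently derandomized the cut-covering lemma. Adapting their method to Theorem~\ref{thm:switch} would require it to preserve the orders of minors as well as ranks. It would also be interesting to close the gap between the exponents $\beta$ and $\beta+3$ in Theorem~\ref{thm:exponent}.

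\end{document}
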